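\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A splitting rule for MacMahon-type sums of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023, Amdeberhan, Andrews and Tauraso proved that three finite $q$-harmonic sums, connected with MacMahon's sums of divisors, are equal. We give a short proof. The summand of the hardest sum is invariant under rotation of its arguments and obeys the rule
$$w(a,b,\mathbf{c})=w(a+b,b,\mathbf{c})+w(a+b,\mathbf{c},a).$$
As a result, the sum of order $n-1$ equals a subsum of the sum of order $n$, and the generating function is a product. The other two sums are read off from this product. The splitting involves no cancellation, so it also gives a bijection for the corresponding divisor sum identity.
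\end{abstract}

\maketitle

\section{Introduction}

\noindent
In 1920, P. A. MacMahon \cite{MacMahon} attached a generalized sum of divisors to the partitions with $t$ part sizes, by weighting each partition with the product of its multiplicities. Amdeberhan, Andrews and Tauraso \cite{AAT} allowed the part sizes to coincide, and discovered that
\begin{equation}\label{limit}
\sum_{1\leq k_1\leq\cdots\leq k_t}\frac{q^{k_1+\cdots+k_t}}{\prod_{j=1}^t(1-q^{k_j})^2}
=\sum_{1\leq k_1\leq\cdots\leq k_{2t-1}}\frac{k_1\,q^{k_1+k_3+\cdots+k_{2t-1}}}{\prod_{j=1}^{2t-1}(1-q^{k_j})}.
\end{equation}
For $t=1$ these are the two familiar Lambert series for the sum of divisors. For larger $t$ the two sides do not even have the same number of indices. In \cite{AAT}, equation \eqref{limit} is a limiting case of the main theorem, an identity between three finite sums. Our purpose is to prove that theorem in full by a simpler argument.

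\smallskip
\noindent
The mechanism can be seen at $q=1$, where it is the relation
\begin{equation}\label{farey}
\frac1{ab}=\frac1{(a+b)b}+\frac1{a(a+b)}
\end{equation}
that describes the cutting of a Farey interval at its mediant. Write some positive integers around a circle in increasing order, so that the largest, $a$, is next to the smallest, $b$. Replace either $a$ or $b$ by $a+b$. Both new circles are again in increasing order, and by \eqref{farey} the reciprocals of their products add up to the reciprocal of the old product. This move carries the finite version of the right-hand side of \eqref{limit} from one order to the next.

\smallskip
\noindent
Section 2 introduces the three sums and reviews earlier work. The entire proof consists of Lemma \ref{rule} in Section 3 and the argument following Theorem \ref{main} in Section 4; it relies on no cited result. Section 5, which is not needed for the theorem, turns the proof into a bijection for \eqref{limit}. A few comments close the paper.

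\section{The background to Theorem \ref{main}}

\noindent
Let $q$ be an indeterminate. Write $[m]_q=\frac{1-q^m}{1-q}$ for any integer $m$, and let $[m]_q!=[1]_q\cdots[m]_q$ and $\qbin{m}{k}=\frac{[m]_q!}{[k]_q!\,[m-k]_q!}$ for $0\leq k\leq m$. For $t\geq1$, the three sums are
\begin{align*}
F_t(n)&:=\sum_{1\leq k_1\leq\cdots\leq k_t\leq n}\frac{q^{k_1+\cdots+k_t}}{[k_1]_q^2\cdots[k_t]_q^2},\\
G_t(n)&:=\sum_{k=1}^n\frac{(-1)^{k-1}(1+q^k)q^{\binom k2+tk}\qbin{n}{k}}{[k]_q^{2t}\qbin{n+k}{k}},\\
H_t(n)&:=\sum_{1\leq k_1\leq\cdots\leq k_{2t}\leq n}
\frac{q^{n+k_1+k_3+\cdots+k_{2t-1}}+q^{k_2+k_4+\cdots+k_{2t}}}{[n+k_1]_q[k_2]_q\cdots[k_{2t}]_q}.
\end{align*}

\noindent
The equality $F_t(n)=G_t(n)$ is due to Kh. and T. Hessami Pilehrood \cite[Theorem 3.1]{HP}, who used induction on $t$ and two telescoping $q$-binomial summations. The sum $H_t(n)$ was added in \cite[Theorem 4.1]{AAT}, and the proof there is the only earlier one of the full statement that we know. It checks that each of the three sums satisfies the recurrence \eqref{rec} below. Most of the work concerns $H_t(n)$. The difference $H_t(n)-H_t(n-1)$ is expanded, which leaves a remainder made of three $(2t-1)$-fold sums. These are reindexed and regrouped, and then cancelled by a $q$-analogue of \eqref{farey}.

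\smallskip
\noindent
Thus the recurrence, and the relevance of \eqref{farey}, come from \cite{AAT}. What we add is the cyclic symmetry of the summand. It allows the terms of $H_t(n-1)$ to be matched directly with terms of $H_t(n)$, so that no remainder and no auxiliary sum ever appears.

\smallskip
\noindent
We need no recurrence for $F_t(n)$ or $G_t(n)$, and no $q$-binomial summation, because both sums are expansions of a single product. The partial fractions used for this are classical. They were applied to Dilcher's identity \cite{D} and its relatives in \cite{Z,GZ}, and the case $n=\infty$ of our expansion is the formula of Jacobi quoted in \cite[Proposition 4.1]{AAT}.

\smallskip
\noindent
Lastly, the two moves on a circle described in Section 1 are the inverse branches of the \emph{slow triangle map}, a multidimensional continued fraction algorithm. Its action on partitions was developed by Baalbaki, Bonanno, Del Vigna, Garrity and Isola \cite{BBDGI,BG}. The merging operation of Section 5 is the inverse of that action, adapted to overlined and empty blocks.

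\section{Splitting the summand}

\noindent
Put $\lambda_k:=q^k/[k]_q^2$. To a tuple of positive integers of even length, assign the weight
$$w(p_1,\dots,p_{2t}):=\frac{q^{p_1+p_3+\cdots+p_{2t-1}}+q^{p_2+p_4+\cdots+p_{2t}}}{[p_1]_q[p_2]_q\cdots[p_{2t}]_q},$$
so that the summand of $H_t(n)$ is $w(n+k_1,k_2,\dots,k_{2t})$. From the definition and $[2n]_q=(1+q^n)[n]_q$, we see that
\begin{equation}\label{pair}
w(p_1,\dots,p_{2t},n,n)=\lambda_n\,w(p_1,\dots,p_{2t})\qquad\text{and}\qquad w(2n,n)=\lambda_n.
\end{equation}

\begin{lemma}\label{rule}
For positive integers $a,b$ and a possibly empty tuple $\mathbf c=(c_3,\dots,c_{2t})$ of positive integers, we have
$$w(a,b,\mathbf c)=w(a+b,b,\mathbf c)+w(a+b,\mathbf c,a).$$
\end{lemma}

\begin{proof}
Rotating a tuple by one place only exchanges the two monomials in the numerator of $w$. Hence the last term equals $w(a,a+b,\mathbf c)$. Set $A=q^{a+c_3+c_5+\cdots}$ and $B=q^{b+c_4+c_6+\cdots}$. With denominators cleared, the claim reads
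$$(A+B)[a+b]_q=(q^bA+B)[a]_q+(A+q^aB)[b]_q.$$
This holds because $[a+b]_q=q^b[a]_q+[b]_q=[a]_q+q^a[b]_q$.
\end{proof}

\section{Three expansions of one product}

\noindent
We can now prove the theorem of Amdeberhan, Andrews and Tauraso.

\begin{theorem}\label{main}
Let $n$ and $t$ be positive integers. Then $F_t(n)=G_t(n)=H_t(n)$, the common value being the coefficient of $z^t$ in
$$P_n(z):=\prod_{k=1}^n\frac1{1-\lambda_kz}.$$
\end{theorem}

\begin{proof}
For $F_t(n)$, expand each factor as a geometric series.

\smallskip
\noindent
For $H_t(n)$, lower the index $k_1$ by one in the definition of $H_t(n-1)$:
$$H_t(n-1)=\sum_{0\leq k_1<k_2\leq\cdots\leq k_{2t}<n}w(n+k_1,k_2,\dots,k_{2t}).$$
Keep the terms with $k_1\geq1$. The others are the $w(n,b,\mathbf c)$, where $(b,\mathbf c)$ runs over the weakly increasing $(2t-1)$-tuples from $\{1,\dots,n-1\}$. Split each of these by Lemma \ref{rule}. We obtain the following terms of $H_t(n)$, each exactly once:
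\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
the kept terms & are those with $k_{2t}<n$ and $k_1<k_2$,\\
the terms $w(n+b,b,\mathbf c)$ & are those with $k_{2t}<n$ and $k_1=k_2$,\\
the terms $w(n+b,\mathbf c,n)$ & are those with $k_{2t-1}<k_{2t}=n$.
\end{tabular}
\end{center}
So $H_t(n-1)$ is the part of $H_t(n)$ in which $k_{2t-1}<n$. The remaining terms have $k_{2t-1}=k_{2t}=n$. By \eqref{pair} they add up to $\lambda_nH_{t-1}(n)$, where $H_0:=1$. Therefore
\begin{equation}\label{rec}
H_t(n)=H_t(n-1)+\lambda_nH_{t-1}(n).
\end{equation}
This says that passing from $n-1$ to $n$ divides the series $\sum_{t\geq0}H_t(\cdot)z^t$ by $1-\lambda_nz$. The series is $1$ at $n=0$, so it is $P_n(z)$ in general.

\smallskip
\noindent
For $G_t(n)$, the factorization $(1-q^j)^2-q^{j-k}(1-q^k)^2=(1-q^{j-k})(1-q^{j+k})$ shows that $1-\lambda_j/\lambda_k=[j-k]_q[j+k]_q/[j]_q^2$. In particular the $\lambda_k$ are distinct, and the partial fraction decomposition of $P_n(z)$ is
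$$P_n(z)=\sum_{k=1}^n\frac1{1-\lambda_kz}\,\prod_{j\neq k}\frac{[j]_q}{[j-k]_q}\,\prod_{j\neq k}\frac{[j]_q}{[j+k]_q},$$
where $1\leq j\leq n$. Since $[-i]_q=-q^{-i}[i]_q$ and $[2k]_q=(1+q^k)[k]_q$, the two products are
$$\prod_{j\neq k}\frac{[j]_q}{[j-k]_q}=(-1)^{k-1}q^{\binom k2}\qbin{n}{k}
\qquad\text{and}\qquad
\prod_{j\neq k}\frac{[j]_q}{[j+k]_q}=\frac{1+q^k}{\qbin{n+k}{k}}.$$
Hence the coefficient of $z^t$ is $G_t(n)$.
\end{proof}

\begin{example}
When $t=n=2$, the five terms of $H_2(2)$ are grouped as
\begin{align*}
w(3,1,1,1)+w(3,1,1,2)&=w(2,1,1,1)=H_2(1),\\
w(3,1,2,2)+w(3,2,2,2)+w(4,2,2,2)&=\lambda_2H_1(2).
\end{align*}
\end{example}

\noindent
As in \cite{AAT}, the infinite identity follows by a passage to the limit.

\begin{corollary}
For $t\geq1$, both sides of \eqref{limit} are equal to
$$\sum_{k\geq1}\frac{(-1)^{k-1}(1+q^k)q^{\binom k2+tk}}{(1-q^k)^{2t}}.$$
\end{corollary}

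\begin{proof}
Multiply the three sums by $(1-q)^{-2t}$ and let $n\to\infty$ in $\mathbb Z[[q]]$. The first becomes the left-hand side of \eqref{limit}. In the second, the $k$th term is divisible by $q^k$ and its quotient of $q$-binomial coefficients tends to $1$. In the third, $q^{n+k_1}$ vanishes modulo $q^{n+1}$, so the sum over $k_1$ contributes only the factor $k_2$. Renumbering the indices gives the right-hand side of \eqref{limit}.
\end{proof}

\begin{remark}
Theorem \ref{main} is an identity of rational functions. It therefore holds for each complex $q$ at which the denominators are nonzero, including $q=1$. The second expression for $G_t(n)$ in \cite{AAT} agrees with ours term by term, since $\qbin{n}{k}\big/\qbin{n+k}{k}=\qbin{2n}{n-k}\big/\qbin{2n}{n}$.
\end{remark}

\section{A bijection for \eqref{limit}}

\noindent
Nothing was subtracted in the proof of \eqref{rec}, and so it can be carried out on partitions.

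\smallskip
\noindent
A \emph{block} $p^m$ consists of a part size $p\geq1$ and a multiplicity $m\geq0$, and its \emph{total} is $pm$. A block may be overlined, but only if $m\geq1$. A \emph{filling} of $(p_1,\dots,p_{2t})$ is a list of blocks $(p_1^{m_1},\dots,p_{2t}^{m_{2t}})$ in which overlined and plain blocks alternate, starting with either kind. A \emph{$j$-pair} consists of one overlined block and one plain block, both of part size $j$. Counted by the sum of their totals, fillings and $j$-pairs have the generating functions $w(p_1,\dots,p_{2t})/(1-q)^{2t}$ and $\lambda_j/(1-q)^2$.

\smallskip
\noindent
Let $\mathcal F_t(n)$ be the set of sequences $(\pi_1,\dots,\pi_t)$ in which $\pi_i$ is a $j_i$-pair and $j_1\leq\cdots\leq j_t\leq n$. Let $\mathcal H_t(n)$ be the set of fillings of the tuples $(n+k_1,k_2,\dots,k_{2t})$ with $1\leq k_1\leq\cdots\leq k_{2t}\leq n$. Their generating functions are $F_t(n)/(1-q)^{2t}$ and $H_t(n)/(1-q)^{2t}$.

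\smallskip
\noindent
To \emph{merge} a filling, join parts of its first block to parts of its second block, one to one, until either block runs out:
$$(a^u,b^v,\mathbf C)\longmapsto
\begin{cases}
((a+b)^u,\,b^{v-u},\,\mathbf C)&\text{if $u<v$, or if $u=v$ and $a^u$ is overlined},\\
((a+b)^v,\,\mathbf C,\,a^{u-v})&\text{if $u>v$, or if $u=v$ and $b^v$ is overlined}.
\end{cases}$$
The new first block is of the same kind, overlined or plain, as the block that disappeared. The other blocks keep their kinds. In either case the operation is undone by cutting each part of the new first block into $a$ and $b$. Hence merging maps the fillings of $(a,b,\mathbf c)$ bijectively onto the disjoint union of the fillings of $(a+b,b,\mathbf c)$ and of $(a+b,\mathbf c,a)$. This is Lemma \ref{rule} in bijective form. In the same way, merging maps the $j$-pairs, written with the overlined block first, bijectively onto the fillings of $(2j,j)$.

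\begin{proposition}\label{bij}
The following procedure is a bijection $\Phi_{t,n}:\mathcal F_t(n)\to\mathcal H_t(n)$ that preserves the total. Start with $\pi_1$, overlined block first. For $i=2,\dots,t$ in turn, merge as long as the first part size is at most $j_i$, and then append the two blocks of $\pi_i$ in the order that keeps the kinds alternating. Finally, merge as long as the first part size is at most $n$.
\end{proposition}

\begin{proof}
Merging preserves the total and increases the first part size, so the procedure terminates. We use induction on $n+t$; both sets are empty if $n=0$.

\smallskip
\noindent
If $j_t<n$, then $\Phi_{t,n}$ is $\Phi_{t,n-1}$ followed by one merge when the first part size equals $n$, and by nothing otherwise. By the table in the proof of Theorem \ref{main}, this produces each filling with $k_{2t-1}<n$ exactly once.

\smallskip
\noindent
If $j_t=n$ and $t\geq2$, then $\Phi_{t,n}$ is $\Phi_{t-1,n}$ followed by appending an $n$-pair. If $j_t=n$ and $t=1$, it is a single merge of an $n$-pair. Either way, each filling with $k_{2t-1}=k_{2t}=n$ is produced exactly once.
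\end{proof}

\noindent
Now restrict to objects of total $N$, where $N\leq n$. The bounds $j_t\leq n$ and $k_{2t}\leq n$ will then impose nothing, since overlined blocks are nonempty. Indeed, the first block of a filling has part size $n+k_1>N$, so it is empty and plain, and the last block is overlined. The first block merely records one of the $k_2$ possible values of $k_1$. The two sets are therefore counted by the coefficients of $q^N$ on the two sides of \eqref{limit}, and Proposition \ref{bij} proves that identity bijectively.

\begin{example}
Take $t=2$ and $n=N=4$, with $\pi_1=\{\overline1^{\,1},1^1\}$ and $\pi_2=\{\overline2^{\,1},2^0\}$. The procedure runs as follows:
$$(\overline1^{\,1},1^1)\to(\overline2^{\,1},1^0)\to(3^0,\overline2^{\,1})
\to(3^0,\overline2^{\,1},2^0,\overline2^{\,1})\to(5^0,\overline2^{\,1},2^0,\overline2^{\,1}).$$
The right-hand side of \eqref{limit} counts the partition $2^12^02^1$ twice. We have reached the copy with label $5-4=1$.
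\end{example}

\section{Conclusion}

\noindent
The proof accounts for the unusual features of $H_t(n)$. There are $2t$ indices because each index of $F_t(n)$ enters as a pair. The numerator has two monomials because a rotation exchanges the odd and even places. The entry $n+k_1$ appears because the splitting stops as soon as the largest entry exceeds $n$.

\smallskip
\noindent
The alternating sum $G_t(n)$ plays no part in Section 5. It would be interesting to find a sign-reversing involution, built from the same two moves, that leads from $G_t(n)$ directly to $H_t(n)$.

\end{document}
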